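\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{Conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}
\title[Brody's lemma cannot be localized]{A compact threefold on which Brody's lemma cannot be localized}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a compact complex threefold such that at a Baire generic point the Kobayashi--Royden pseudometric vanishes in all directions, although no entire curve passes through this point. This disproves a conjecture of Winkelmann.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex manifold. By an entire curve we mean a non-constant holomorphic map $\C\to X$. Write $\Delta_R$ for the disc $\{|t|<R\}$. The Kobayashi--Royden pseudometric (\cite{R}) assigns to a tangent vector $\xi$ the infimum $k_X(\xi)$ of all numbers $1/R$ for which some holomorphic map $f:\Delta_R\to X$ satisfies $f'(0)=\xi$. It is {\em degenerate} at $x$ if it vanishes on a non-zero vector of $T_xX$.

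If $X$ is compact and $k_X$ is degenerate at $x$, Brody's lemma (\cite{B}) produces an entire curve. It does not say where this curve lies. In 2004 Winkelmann proposed the following localized form (\cite[\S1.2]{W1}).

\begin{Conjecture}
If $X$ is a compact complex manifold and $k_X$ is degenerate at a point $x$, then some entire curve passes through $x$.
\end{Conjecture}

In \cite{W2} he showed that one cannot require the curve to have bounded derivative: on a certain blow-up of an abelian threefold all such curves lie in the exceptional divisor. That manifold has an entire curve through every point, so it satisfies the conjecture itself.

Several later results point in the direction of the conjecture. Duval (\cite{Du}) proved that a compact set charged by an Ahlfors current is met by an entire curve. Building on this, McQuillan (\cite{M}) obtained a Bloch principle for quasi-projective surfaces. Yamanoi (\cite{Y}) proved that a subvariety of an abelian variety is Kobayashi hyperbolic modulo its special set, which was a second conjecture stated in \cite{W1}. To our knowledge the conjecture above has remained open.

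We show that it is false, and that it can fail at the generic point.

\begin{maintheorem}
There are a connected compact complex threefold $X$, whose Kobayashi pseudodistance vanishes identically, and a dense $G_\delta$-set $\Omega\subset X$ with the following property. For every $x\in\Omega$ the pseudometric $k_X$ is zero on all of $T_xX$, but no entire curve passes through $x$.
\end{maintheorem}

Products of $X$ with compact curves of genus two give counterexamples to the conjecture in every dimension greater than three. Our threefold is not K\"ahler, and we do not decide the conjecture for K\"ahler or projective manifolds.

\section{Proof of the main theorem}
We prove a more precise statement about one explicit manifold. Define $F:\C^3\to\C^3$ by
\[
F(a,b,v)=(P-iQ,\ Q-iP,\ b),
\]
where
\[
P=b(a^2+b^2v),\qquad Q=b^3(1+a).
\]

\begin{theorem}\label{thm}
The compact threefold $X$ associated with $F$ in \S\ref{sec-kato} has the following properties.
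\begin{enumerate}
\item There is a meagre set $N\subset X$ such that, for every $R>0$, arbitrary finite jets with values in $X\setminus N$, prescribed at finitely many distinct points of $\Delta_R$, are realized by a holomorphic map $\Delta_R\to X$.
\item The union of all entire curves in $X$ is meagre.
\item The complement of this union is locally pluripolar. In particular the union has full measure.
\end{enumerate}
\end{theorem}

By $(1)$, $k_X$ vanishes at all points of $X\setminus N$. The Kobayashi pseudodistance vanishes between any two of these points, and hence everywhere by continuity. Thus $(1)$, $(2)$ and Baire's theorem give the main theorem.

The idea is as follows. Since $F$ is a contraction, $X$ contains many large discs. The universal covering of $X$ nevertheless carries a negative plurisubharmonic function, and entire curves must lie in its level sets. These two features also occur together in Forn\ae ss' Short $\C^2$ (\cite{F}). We arrange that the level set through a generic point contains no holomorphic disc through this point. On the ratio $a/b$ the map $F$ acts almost like a Latt\`es map. When an orbit passes extremely close to the critical point $0$ of this map, the discs in the level sets become folded, and such folds are dense. The use of accumulating branch points to destroy analytic structure goes back to Wermer (\cite{We}, see also \cite{Dj}). In our case the branch points are not chosen by hand. They come from iterating a single map, which is what makes a compact example possible.

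\begin{proof}
In \S\ref{sec-kato} we construct a covering $\tilde X\to X$, a connected open set $\tilde X_0\subset\tilde X$ which maps onto $X$, and a holomorphic map $\rho_0$ from $\tilde X_0$ to a ball $U\subset\C^3$ which is biholomorphic over $U\setminus\{0\}$. We also define a countable union of hypersurfaces $Z\subset U$ containing $0$, and negative plurisubharmonic functions $\varphi$ on $U$ and $\tilde\varphi$ on $\tilde X$ with $\tilde\varphi=\varphi\circ\rho_0$ on $\tilde X_0$.

$(1)$. Let $N$ be the image of $\rho_0^{-1}(Z)$ in $X$. This set is meagre and locally pluripolar. The assertion follows from prop.~\ref{discs}.

$(2)$. Let $f$ be an entire curve with $f(0)\notin N$. Choose a lift $\tilde f$ with $\tilde f(0)\in\tilde X_0$. The function $\tilde\varphi\circ\tilde f$ is negative and subharmonic on $\C$, hence constant (possibly $-\infty$). Near $0$, therefore, $\rho_0\circ\tilde f$ is a non-constant disc with center in $U\setminus Z$ on which $\varphi$ is constant. By prop.~\ref{level} there is a non-zero ``tame'' tangent vector at its center. By prop.~\ref{meagre} such vectors exist only over a meagre subset of $U$. Meagre sets remain meagre under the locally biholomorphic map $U\setminus\{0\}\to X$, and $(2)$ follows.

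$(3)$. This follows from prop.~\ref{ae}.
\end{proof}

\section{The threefold and its large discs}\label{sec-kato}
For $z=(a,b,v)$ put $u=(a,b)$ and $\|z\|^2=4|u|^2+|v|^2$. Let
\[
U=\{z:\|z\|<1/10\}.
\]
We write $F^k=(a_k,b_k,v_k)$ for the iterates of $F$, and $u_k=(a_k,b_k)$.

We have $|u_1|=\sqrt2\,|b|\cdot|(a^2,b^2)+b^2(v,a)|$. On $\overline U$ this gives
\begin{equation}\label{size}
\tfrac12|b|\,|u|^2\le|u_1|\le2|b|\,|u|^2 ,
\end{equation}
and consequently $\|F(z)\|^2\le2|u|^2\le\frac12\|z\|^2$. So $F(\overline U)\subset U$, and $F^k\to0$ uniformly on $\overline U$.

The map $F$ sends the plane $\{b=0\}$ to the origin, and it maps $\{b\ne0\}$ isomorphically onto $\{v\ne0\}$. Its Jacobian determinant is $2b^6$. We set
\[
Z=\{p\in U: b_k(p)=0\text{ for some }k\ge0\}.
\]
All iterates of $F$ are locally biholomorphic at the points of $U\setminus Z$.

\begin{lemma}
There are a connected manifold $Y$, a proper holomorphic map $\pi:Y\to\C^3$ which is biholomorphic over $\C^3\setminus\{0\}$, and an open embedding $\sigma:\C^3\to Y$ such that $F=\pi\circ\sigma$.
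\end{lemma}
\begin{proof}
Solving successively for $b$, $a$ and $v$, we find polynomials $H_j$ with $F^{-1}=v^{-8}(H_1,H_2,H_3)$. Let $\mathfrak m$ be the ideal of the origin and let $I=(H_1,H_2,H_3)+\mathfrak m^8$. The blow-up of $I$ has an affine chart with coordinate ring $\C[a,b,v][I/v^8]$. We have $F^*\mathfrak m=(b)=(F^*v)$, and the functions $F^*(H_j/v^8)$ are the three coordinates. Hence $F^*$ maps this ring isomorphically onto $\C[a,b,v]$, so that $F$ lifts to an isomorphism from $\C^3$ onto the chart. Take for $Y$ a resolution of the blow-up which does not change its smooth locus.
\end{proof}

Now we apply the construction of Kato (\cite{K}). The compact connected set $W=\pi^{-1}(\overline U)\setminus\sigma(U)$ has an outer boundary $\pi^{-1}(\partial U)$ and an inner boundary $\sigma(\partial U)$. The map $\sigma\circ\pi$ is biholomorphic near the former and sends it to the latter. Gluing by this map yields a connected compact complex threefold $X$.

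Take copies $W_j$ of $W$, $j\in\Z$, and glue the outer boundary of $W_j$ to the inner boundary of $W_{j+1}$. The result is a covering $\tilde X$ of $X$. It is exhausted by the interiors $\tilde X_k$ of the sets $\bigcup_{j\le k}W_j$, each of which maps onto $X$. Define $\rho_k:\tilde X_k\to U$ to be $F^{k-j}\circ\pi$ on $W_j$. This is compatible with the gluing. Thus $\rho_k$ is holomorphic, and $\rho_{k+1}=F\circ\rho_k$ on $\tilde X_k$.

\begin{lemma}\label{chart}
The map $\rho_k$ is biholomorphic over $U\setminus\{0\}$.
\end{lemma}
\begin{proof}
For $j\le k$, remove the outer boundary from $W_j\cup\dots\cup W_k$ and fill the inner boundary with the ball $\sigma(U)$. Call the result $Y_j$. Then $Y_k=\pi^{-1}(U)$, and $Y_{j-1}$ arises from $Y_j$ by replacing the ball $\sigma(U)\simeq U$ with $\pi^{-1}(U)$. Since $F(0)=0$, the composite map $Y_j\to\dots\to Y_k\to U$ is biholomorphic over $U\setminus\{0\}$. It agrees with $\rho_k$ outside the inserted ball. The images of this ball and of all $W_l$ with $l<j$ lie in $F^{k-j+1}(\overline U)$, which shrinks to the origin as $j\to-\infty$.
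\end{proof}

\begin{proposition}\label{discs}
Let $t_1,\dots,t_l\in\Delta_R$ be distinct, and let $g_j$ be germs of holomorphic maps $(\C,t_j)\to\tilde X_0$ with $\rho_0(g_j(t_j))\notin Z$. For every $d$ there is a holomorphic map $\Delta_R\to\tilde X$ with the same $d$-jet as $g_j$ at each $t_j$.
\end{proposition}
\begin{proof}
The $d$-jets of the germs $\rho_k\circ g_j=F^k\circ\rho_0\circ g_j$ tend to zero as $k\to\infty$. For large $k$, therefore, their Hermite interpolation polynomial $H$ maps $\overline{\Delta}_R$ into $U$. We have $H(t_j)\ne0$. Let $\chi(t)=\prod_j(t-t_j)^{d+1}$, and choose a small vector $e\in\C^3$ outside the image of $-H/\chi$. Then $H+\chi e$ maps $\Delta_R$ into $U\setminus\{0\}$. The map $\rho_k^{-1}\circ(H+\chi e)$ has the required jets.
\end{proof}

By \eqref{size} we have $2|u_1|\le(2|u|)^3$. Hence
\[
\varphi=\lim_{k\to\infty}3^{-k}\log(2|u_k|)
\]
is a decreasing limit. It is a negative plurisubharmonic function on $U$ with $\varphi\circ F=3\varphi$, and it equals $-\infty$ on $Z$. We will see in \S\ref{sec-stable} that $\varphi\not\equiv-\infty$. The functions $3^{-k}\varphi\circ\rho_k$ fit together to a negative plurisubharmonic function $\tilde\varphi$ on $\tilde X$. Green functions of this kind are well known for Kato surfaces (\cite{DO}).

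\section{A perturbed Latt\`es map}
The M\"obius transformation $M(y)=(y-i)/(1-iy)$ is an isometry of the spherical metric. On $U\setminus Z$ we define
\[
x_k=\frac{a_k}{b_k},\qquad y_k=\frac{x_k^2+v_k}{1+a_k}.
\]
The definition of $F$ then reads
\begin{equation}\label{rec}
x_{k+1}=M(y_k),\qquad b_{k+1}=m_kb_k^3,\qquad v_{k+1}=b_k,
\end{equation}
where
\begin{equation}\label{mk}
m_k=(1+a_k)(1-iy_k)=\frac{2(1+a_k)}{1+ix_{k+1}}.
\end{equation}
Thus $x_{k+1}$ has spherical distance $O(|a_k|+|v_k|)$ from $L(x_k)$, where
\[
L(x)=M(x^2)=\frac{x^2-i}{1-ix^2}.
\]

Suppose that $\varphi(p)>-\infty$, and put $\eps_k=\exp(3^k\varphi(p))$. Then we have $|u_k(p)|=\eps_k^{1+o(1)}$, and \eqref{size} shows that at $p$
\begin{equation}\label{rates}
|b_k|=\eps_k^{1+o(1)},\qquad 1+|x_k|=\eps_k^{o(1)},\qquad 1+|y_k|=\eps_k^{o(1)}.
\end{equation}

We collect the properties of $L$ which we need (cf.\ \cite{Mi}). Its critical points are $0$ and $\infty$, with orbits
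\[
0\mapsto-i\mapsto-1\mapsto1\mapsto1,\qquad\infty\mapsto i\mapsto-1 .
\]
We have $L'(1)=2i$, and a direct calculation gives
\begin{equation}\label{quad}
(x^4-1)L'(x)^2=2i\,(L(x)^4-1).
\end{equation}
Let $x_*$ be a root of $x^2+(1-i)x+1$. It is a fixed point of $L$ which does not lie on a critical orbit. By \eqref{quad}, $|L'(x_*)|=\sqrt2$.

Let $\theta$ be the even elliptic function of order two with $\theta'^2=\theta^4-1$ and $\theta(0)=1$. Equation \eqref{quad} implies $L(\theta(z))=\theta((1+i)z)$. In particular the iterated preimages of any point under $L$ are dense in $\P_1$. The function $\theta$ identifies $\P_1$ with the quotient of $\C$ by the maps $z\mapsto\pm z+\omega$, where $\omega$ runs through the periods. We call the quotient of the euclidean distance the {\em flat distance}. Up to constant factors it is at least the spherical distance and at most its square root.

\begin{lemma}\label{expand}
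There is a number $r_0>0$ with the following property. If $K\subset\P_1$ is path connected and $L^6(K)$ lies in a flat ball of radius $r\le r_0$, then $K$ has flat diameter at most $r/2$.
\end{lemma}
\begin{proof}
For small $r$ the preimage of the ball under $\theta$ is a union of discs of radius $r$, each of which meets at most one other. Its components have diameter at most $4r$. Lift a path in $K$ to $\C$. After multiplication by $(1+i)^6$, a number of modulus $8$, it lies in one of these components.
\end{proof}

\section{Stable surfaces}\label{sec-stable}
We use the coordinates $x=a/b$ and $w=(b,v)$. In them $F$ becomes a map $G=(G_1,G_2)$, with
\begin{align*}
G_1(x,w)&=M\bigl((x^2+v)/(1+xb)\bigr),\\
G_2(x,w)&=\bigl(b^3(1+xb-ix^2-iv),\ b\bigr).
\end{align*}
These formulas make sense for $b=0$ too, and $G(x,0)=(L(x),0)$. Let $D_r=\{w:\max(2|b|,|v|)<r\}$. The following lemma is the usual graph transform.

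Call a pair of closed discs $B,B'\subset\C$ with centers $c$ and $L(c)$ {\em admissible} if $L$ is finite and injective near $B$, and $B'$ lies in the interior of $L(B)$.

\begin{lemma}\label{pull}
Let $(B,B')$ be admissible and let $r$ be sufficiently small. For every holomorphic $g:D_r\to B'$ there is a unique holomorphic $g^\sharp:D_r\to B$ whose graph is mapped by $G$ into the graph of $g$. It depends holomorphically on parameters if $g$ does, and $L(g^\sharp(0))=g(0)$.

If $B=B'$ is a sufficiently small disc centered at $x_*$, then $g\mapsto g^\sharp$ is a strict contraction for the supremum norm.
\end{lemma}
\begin{proof}
On $B\times D_r$ we have $G_2\in D_{r/2}$ and $\partial_xG_2=O(r^3)$, while $G_1-L$ and $\partial_x(G_1-L)$ are $O(r)$. On $\partial B$ the function $|L(x)-L(c)|$ exceeds the radius of $B'$. By Rouch\'e's theorem the equation $G_1(x,w)=g(G_2(x,w))$ therefore has exactly one solution $x\in B$, and this solution is simple. This proves the first part.

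In the second part we may assume $|L'-L'(x_*)|\le1/10$ on $B$. The derivative of any $g$ is $O(1/r)$ on $D_{r/2}$. For $\delta=|g^\sharp(w)-h^\sharp(w)|$ we obtain
\[
\bigl(\sqrt2-\tfrac1{10}-O(r)\bigr)\delta\le\sup|g-h|+O(r^2)\delta .\qedhere
\]
\end{proof}

Consider a finite orbit segment of $L$ in $\C$ in which no point, except possibly the last one, is critical. A {\em chain} along it is a sequence of discs, centered at its points, such that consecutive discs form admissible pairs. Chains can be chosen step by step. The first disc may be arbitrarily small, and the last one may be shrunk afterwards. Using the density of iterated preimages, we choose three chains in the following order.
\begin{itemize}
\item A chain along $-i,-1,1$. Its last disc $B_1$ is so small that $(B_1,B_1)$ is admissible.
\item A chain which starts inside $B_1$ and ends at $x_*$. Its last disc $B_*$ is so small that $(B_*,B_*)$ is admissible and gives a contraction.
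\item A chain which starts inside $B_*$ and ends at $0$, with last disc $B_0$.
\end{itemize}
The last two segments meet the critical orbits only in the final point $0$. So we may assume that the union $\Lambda$ of all these discs is a compact subset of $\C\setminus\{i\}$. We fix $D=D_r$ so small that lemma~\ref{pull} applies to all the pairs involved and that $(xb,b,v)\in U$ for $x\in\Lambda$, $(b,v)\in D$. For $g:D\to\Lambda$ we write
\[
\gr(g)=\{x=g(w),\ w\in D,\ b\ne0\}\subset U .
\]

By \eqref{mk}, $|m_k|$ lies between two positive constants whenever $x_{k+1}\in\Lambda$. Hence, if $b\neq0$ and $x_0,\dots,x_n\in\Lambda$, then $b_n\ne0$ and
\begin{equation}\label{sum}
3^{-n}\log|b_n|=\log|b|+\sum_{k<n}3^{-k-1}\log|m_k| ,
\end{equation}
with uniformly bounded terms $\log|m_k|$. If $x_k\in\Lambda$ for all $k$, the left side converges to $\varphi$.

Lemma~\ref{pull} now provides three kinds of graphs.

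\smallskip
{\em The invariant graph.} Let $s:D\to B_*$ be the fixed point of the contraction, and let $S=\gr(s)$. Then $s(0)=x_*$ and $F(S)\subset S$. We put
\[
\Sigma=\{p\in U:F^k(p)\in S\text{ for some }k\ge 0\}.
\]
By \eqref{sum}, $\varphi$ is finite on $\Sigma$. In particular $\Sigma\cap Z=\emptyset$.

\smallskip
{\em Graphs leading to the critical point.} Pull back a constant $\zeta\in B_0$ along the third chain and then repeatedly through $(B_*,B_*)$, for $n$ steps in total. For large $n$ this gives functions $g_n(\zeta,\cdot):D\to B_*$. They are holomorphic in $\zeta$ and converge to $s$, uniformly in $\zeta$ and $w$. On $\gr(g_n(\zeta,\cdot))$ we have $x_0,\dots,x_n\in\Lambda$ and $x_n=\zeta$.

\smallskip
{\em Graphs near the critical value.} Pull back $s$ along the second chain, then $j$ times through $(B_1,B_1)$, and then along the first chain. This gives functions $h_j:D\to\Lambda$. An iterate of $F$ maps $\gr(h_j)$ into $S$, and $x_k\in\Lambda$ on $\gr(h_j)$ for all $k$. Write $h_j(0)=M(c_j)$. The map $L^2\circ M$ is locally biholomorphic at $0$ and sends $0$ to the repelling fixed point $1$. Therefore
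\begin{equation}\label{cj}
c_j\ne0,\qquad c_j\to0,\qquad c_{j+1}/c_j\to1/(2i).
\end{equation}

From \eqref{sum} we obtain the following fact.

\smallskip
{\em $(H)$ On $S$ and on $\gr(h_j)$, the function $\varphi-\log|b|$ is the restriction of a pluriharmonic function of $w\in D$, bounded independently of $j$.}
\smallskip

In particular we have a holomorphic one-form on $S$,
\[
\alpha=2\partial(\varphi|_S)=\lim_{k\to\infty}3^{-k}\,db_k/b_k .
\]
The difference $\alpha-db/b$ is holomorphic on $D$. Hence $\alpha(\partial/\partial b)\ne0$ when $w$ is small. Since $F^*\alpha=3\alpha$, the form $\alpha$ has no zeros.

For $q\in\Sigma$ choose $k$ with $F^k(q)\in S$. We define a line and a plane
\[
E_q\subset T_q\Sigma\subset T_qU
\]
as the preimages of $\ker\alpha$ and $TS$ under $dF^k$. They do not depend on $k$.

\section{Discs in level sets}
For a tangent vector $\xi$ at a point of $U\setminus Z$ we put
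\[
\nu(\xi)=\sup_{k\ge0}\frac{|dx_k(\xi)|}{1+|x_k|^2}\in[0,\infty].
\]
This function is lower semicontinuous. We call $\xi$ {\em tame} if $\nu(\xi)<\infty$.

\begin{proposition}\label{level}
Let $f:\Delta_R\to U$ be a non-constant holomorphic map with $f(0)\notin Z$. If $\varphi\circ f$ is constant, possibly $-\infty$, then there is a non-zero tame vector at $f(0)$.
\end{proposition}

The proof rests on a normality criterion.

\begin{lemma}\label{normal}
Let $f:\Delta_R\to U\setminus\{b=0\}$ be holomorphic with $f(0)\notin Z$. If the meromorphic functions $x_k\circ f$ do not form a normal family, then the image of $f$ meets both $Z$ and $\Sigma$.
\end{lemma}
\begin{proof}
By Zalcman's lemma (\cite{Z}) there are $k_n\to\infty$ and affine maps $A_n$ such that $x_{k_n}\circ f\circ A_n$ converges to a non-constant meromorphic function $g$ on $\C$. The first relation in \eqref{rec} holds along $f$ as an identity of maps to $\P_1$, and $a_k,v_k\to0$ uniformly. Hence $x_{k_n+j}\circ f\circ A_n\to L^j\circ g$ for every $j$. By Picard's theorem $g$ attains an iterated preimage of $\infty$ and an iterated preimage of $x_*$.

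The former implies, by Hurwitz's theorem, that some $x_k\circ f$ has a pole. Thus $f$ meets $Z$.

Next choose $j$ such that $L^j\circ g$ takes the value $x_*$. Apply Hurwitz's theorem to the functions $(x_k-s(b_k,v_k))\circ f\circ A_n$ with $k=k_n+j$. We find $k$ and $t\in\Delta_R$ such that $x_k\circ f$ and $s(b_k,v_k)\circ f$ agree at $t$, with a value arbitrarily close to $x_*$. It remains to see that $b_k(f(t))\ne0$, for then $F^k(f(t))\in S$.

Otherwise let $l\le k$ be minimal with $b_l(f(t))=0$. Then $l\ge1$, and $a_l(f(t))\ne0$ by \eqref{size}. Moreover $F^{l+1}(f(t))=0$. So the values of $x_l\circ f,x_{l+1}\circ f,\dots$ at $t$ are $\infty,i,-1,1,1,\dots$. None of them is close to $x_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of prop.~\ref{level}]
We shrink the disc so that $b\circ f$ has no zeros. The function $\varphi$ is finite on $\Sigma$ and infinite on $Z$, so $f$ cannot meet both sets. By the lemma the functions $x_k\circ f$ are equicontinuous at $0$. Put $p=f(0)$ and $e_k=x_k(p)$. Then the functions
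\[
\frac{x_k\circ f-e_k}{1+\bar e_k\,(x_k\circ f)}
\]
are bounded by $1$ on a fixed disc around $0$. Write $f(t)=p+t^d\xi+O(t^{d+1})$ with $\xi\ne0$. The $d$-th Taylor coefficients of these functions are $dx_k(\xi)/(1+|e_k|^2)$. By Cauchy's estimate $\xi$ is tame.
\end{proof}

\begin{lemma}\label{tangent}
A tame vector at a point $q\in\Sigma$ lies in $T_q\Sigma$.
\end{lemma}
\begin{proof}
Let $e=x-s(w)$. Near $(x_*,0)$ we have $e\circ G=\lambda e$, where $\lambda$ is holomorphic and $\lambda(x_*,0)=L'(x_*)$. In the coordinates $(x,w)$ the orbit of $q$ converges to $(x_*,0)$, and it eventually lies in $\{e=0\}$. If $\xi\notin T_q\Sigma$, it follows that $de(dF^k\xi)$ tends to infinity. On the other hand $db_k(\xi)$ and $dv_k(\xi)$ tend to zero by Cauchy's estimate. Hence $dx_k(\xi)\to\infty$, while $x_k(q)\to x_*$.
\end{proof}

\section{Density of the stable surfaces}
We must exclude open sets on which the perturbation cancels the expansion of $L$. For superattracting skew products a statement of this type is due to Lilov (\cite{L}). Our map is not a skew product, and we use its Jacobian determinant instead.

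\begin{proposition}\label{dense}
The set $\Sigma$ is dense in $U$.
\end{proposition}
\begin{proof}
Assume that a non-empty open set $V$ misses $\Sigma$. Since $\varphi\not\equiv-\infty$, there is a point $p\in V$ with $\varphi(p)>-\infty$. Define $\eps_k$ as in \eqref{rates}, and put $\kappa=19/20$. The sequence defining $\varphi$ is decreasing. After shrinking $V$ we may therefore assume that $b\ne0$ on $V$ and that $|u_k|\le\eps_k^\kappa$ on $V$ for all large $k$. Since $v_k=b_{k-1}$, this gives $\|F^k\|=O(\eps_k^{\kappa/3})$ on $V$.

Let $f$ be one of the three coordinate discs in $V$ centered at $p$. By lemma~\ref{normal} the family $x_k\circ f$ is normal. So there is a smaller disc around $0$ whose images $K_k$ under $x_k\circ f$ have flat diameter $d_k\le r_0/2$ for all $k$. The set $L^6(K_k)$ lies within spherical distance $O(\eps_k^{\kappa/3})$ of $K_{k+6}$, hence within flat distance $O(\eps_k^{\kappa/6})$. For large $k$ lemma~\ref{expand} yields
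\[
d_k\le\tfrac12d_{k+6}+O(\eps_k^{\kappa/6}).
\]
The $d_k$ are bounded, so iteration gives $d_k=O(\eps_k^{\kappa/6})$. By Cauchy's estimate the spherical derivative of $x_k$ at $p$ obeys the same bound. The spherical derivatives of $y_k$ and $x_{k+1}$ agree. With \eqref{rates} we conclude that at $p$
\begin{equation}\label{wedge}
|dx_k\wedge dy_k\wedge dy_{k+1}|\le\eps_k^{\kappa(\frac16+\frac12+\frac32)+o(1)}=\eps_k^{13\kappa/6+o(1)}.
\end{equation}

From $a_k=x_kb_k$ and $v_k=(1+x_kb_k)y_k-x_k^2$ we get
\[
da_k\wedge db_k\wedge dv_k=b_k(1+a_k)\,dx_k\wedge db_k\wedge dy_k .
\]
Furthermore
\[
b_k=(1+a_{k+1})y_{k+1}-M(y_k)^2,\qquad a_{k+1}=b_k^3(1+x_kb_k)(y_k-i).
\]
Modulo $dx_k$ and $dy_k$ it follows that
\[
db_k\equiv(1+a_{k+1})\,dy_{k+1}+y_{k+1}b_k^2(3+4a_k)(y_k-i)\,db_k .
\]
By \eqref{rates} the last coefficient tends to zero at $p$. Thus \eqref{wedge} implies
\[
|\det dF^k(p)|\le\eps_k^{1+13\kappa/6+o(1)}.
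\]
But $|\det dF^k(p)|=2^k\prod_{j<k}|b_j(p)|^6=\eps_k^{3+o(1)}$. Since $13\kappa/6>2$, this is a contradiction.
\end{proof}

\section{Excluding tame vectors}
The goal of this section is the following statement.

\begin{proposition}\label{meagre}
The points of $U\setminus Z$ which carry a non-zero tame vector form a meagre set.
\end{proposition}

We will let orbits pass the critical point in two ways. The first forces tame vectors into the lines $E_q$. The second shows that $\nu$ is nowhere locally bounded on the unit vectors of these lines.

\begin{lemma}\label{fold}
For every $q\in\Sigma$ there are sequences $q_n$ and $q_n'$ in $\Sigma$, both converging to $q$, with the following properties.
\begin{enumerate}
\item If vectors $\xi_n\in T_{q_n}U$ converge to $\xi$ and $\sup_n\nu(\xi_n)<\infty$, then $\xi\in E_q$.
\item If vectors $\xi_n\in E_{q_n'}$ converge to $\xi$ and $\sup_n\nu(\xi_n)<\infty$, then $\xi=0$.
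\end{enumerate}
\end{lemma}

\begin{proof}
The iterates of $F$ are locally biholomorphic at $q$, respect $\Sigma$ and $E$, and do not increase $\nu$. Hence we may replace $q$ by a point of its forward orbit. So we assume that $q\in S$, with $w$-coordinates $(b^0,v^0)$, and that $\alpha(\partial/\partial b)\ne0$ at $q$. Below, $n$ is large, and all constants are independent of $n$.

\smallskip
{\em Step 1. Reaching the critical point.}
By \eqref{cj} we can choose $j=j(n)$ such that $c=c_j$ satisfies
\[
\log|c|=3^{n-1}\varphi(q)+O(1).
\]
In particular $c\to0$. We write $h=h_j$ and fix a square root $\sqrt c$.

Consider the points with coordinates $w=(b,v^0)$ and $x=g_n(\zeta,w)$, where $(\zeta,b)$ ranges over a fixed small bidisc around $(0,b^0)$. At these points $v_n=b_{n-1}$ is a holomorphic function of $(\zeta,b)$ without zeros. Put
\[
\ell_n(\zeta,b)=3^{1-n}\log(v_n/c),
\]
using the branch which is principal at $(0,b^0)$. By \eqref{sum} and since $g_n\to s$, the real part of $\ell_n$ converges uniformly to $\varphi|_S(b,v^0)-\varphi(q)$. Hence $\ell_n$ converges locally uniformly to a holomorphic function $\ell(b)$, with $\ell(b^0)=0$ and $\ell'(b^0)=\alpha(\partial/\partial b)\ne0$.

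Let $|t|<1/2$ and $|\tau-1|<1/2$. By Rouch\'e's theorem the equation $\ell_n(\sqrt c\,t,b)=3^{1-n}\log\tau$ has a unique solution $b$ near $b^0$. It is holomorphic in $(t,\tau)$ and tends uniformly to $b^0$. We obtain holomorphic maps $p_n(t,\tau)$ into $U$, converging uniformly to the constant $q$, along which
\[
v_0=v^0,\qquad x_n=\sqrt c\,t,\qquad v_n=b_{n-1}=c\tau .
\]
Here $x_n$ and $y_n$ tend to zero. So \eqref{rec} and \eqref{mk} give, uniformly in $(t,\tau)$,
\begin{equation}\label{bn}
v_{n+1}=b_n=(2+o(1))(c\tau)^3,\qquad b_{n+1}=(8+o(1))(c\tau)^9 .
\end{equation}

\smallskip
{\em Step 2. Returning to $S$.}
The point $F^{n+1}(p_n(t,\tau))$ lies on $\gr(h)$ if and only if $y_n=M^{-1}(h(b_{n+1},v_{n+1}))$. The functions $h_j$ are uniformly bounded, and $h(0)=M(c)$. Hence the right side is $c+O(|c|^3)$. The left side is $c(t^2+\tau)/(1+a_n)$ with $a_n=O(|c|^3)$. Thus the condition takes the form
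\[
t^2+\tau=1+O(|c|^2),
\]
with a holomorphic error term. By Rouch\'e's theorem it has a holomorphic solution $\tau_n(t)$ on $\Delta_{1/2}$ which converges uniformly to $1-t^2$.

Let $\gamma_n(t)=p_n(t,\tau_n(t))$. This disc is immersed, because $x_n\circ\gamma_n=\sqrt c\,t$. It lies in the plane $\{v=v^0\}$, an iterate of $F$ maps it into $S$, and along it $x_k\in\Lambda$ for all $k$. By $(H)$ and \eqref{bn} there are real numbers $C_n$ with
\[
3^{n+1}\varphi(\gamma_n(t))=C_n+9\log|1-t^2|+o(1),
\]
uniformly in $t$. These functions are harmonic, so their $t$-derivatives are holomorphic and converge to $-9t/(1-t^2)$. By Hurwitz's theorem $\varphi\circ\gamma_n$ has a critical point $t_n$. We define
\[
q_n=\gamma_n(0),\qquad q_n'=\gamma_n(t_n).
\]
The non-zero vector $\gamma_n'(t_n)$ spans $E_{q_n'}$. Consequently
\begin{equation}\label{horizontal}
dv=0\quad\text{on }E_{q_n'}.
\end{equation}

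\smallskip
{\em Step 3. Reduction to an estimate.}
Let $\xi_n\to\xi$ be as in $(1)$ or $(2)$. Since all $x_k$ lie in $\Lambda$, the numbers $dx_k(\xi_n)$ are bounded uniformly in $k$ and $n$. By Cauchy's estimate the same holds for $da_k(\xi_n)$. Put $\beta_k=db_k/b_k$. From \eqref{rec} and \eqref{mk} we obtain a constant $C$ with
\begin{equation}\label{beta}
|\beta_{k+1}(\xi_n)-3\beta_k(\xi_n)|\le C\qquad\text{for all }k,n.
\end{equation}

We claim: {\em If the sequence $\beta_{n-1}(\xi_n)$ is bounded, then $\xi\in E_q$.} Indeed, descending induction in \eqref{beta} then bounds $\beta_k(\xi_n)$ uniformly for $k<n$. So the sequence $\beta_k(\xi)$ is bounded. By semicontinuity $\xi$ is tame, hence tangent to $S$ (lemma~\ref{tangent}). Finally $\alpha(\xi)=\lim3^{-k}\beta_k(\xi)=0$.

\smallskip
{\em Step 4. Proof of $(1)$.}
Let $\mu_n=|\beta_{n-1}(\xi_n)|$. By \eqref{bn} and \eqref{beta}, both $db_{n+1}(\xi_n)$ and $dv_{n+1}(\xi_n)=db_n(\xi_n)$ are $O(|c|^3(1+\mu_n))$. By lemma~\ref{tangent} the vector $dF^{n+1}\xi_n$ is tangent to $\gr(h)$. Hence the same bound holds for $dx_{n+1}(\xi_n)$, and therefore for $dy_n(\xi_n)$. Now differentiate
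\[
b_{n-1}=v_n=(1+x_nb_n)y_n-x_n^2
\]
at $q_n$, where $x_n=0$. This gives $db_{n-1}=dy_n+b_ny_n\,dx_n$, so that
\[
|c\,\tau_n(0)|\,\mu_n=O\bigl(|c|^3(1+\mu_n)\bigr).
\]
It follows that $\mu_n\to0$, and the claim applies.

\smallskip
{\em Step 5. Proof of $(2)$.}
Since $\xi_n\in E_{q_n'}$, we have $3^{-k}\beta_k(\xi_n)\to0$ as $k\to\infty$. Together with \eqref{beta} this yields $|\beta_k(\xi_n)|\le C/2$ for all $k$. By the claim $\xi\in E_q$, and by \eqref{horizontal} $dv(\xi)=0$. The forms $\alpha$ and $dv$ are independent on $T_qS$, because $\alpha(\partial/\partial b)\ne0$. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of prop.~\ref{meagre}]
For a positive integer $C$, let $A_C$ be the set of points in $U\setminus Z$ which carry a unit vector $\xi$ with $\nu(\xi)\le C$. It is closed in $U\setminus Z$. We have to show that it is nowhere dense in $U$. Otherwise there is a non-empty open set $V$ with $V\setminus Z\subset A_C$. In particular $V\cap\Sigma\subset A_C$.

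Let $q\in V\cap\Sigma$. For large $n$ the points $q_n$ carry unit vectors with $\nu\le C$. A subsequence of these vectors converges, and by lemma~\ref{fold}\,$(1)$ the limit spans $E_q$. Thus $\nu\le C$ on the unit vectors of $E_q$, for every $q\in V\cap\Sigma$.

By prop.~\ref{dense} there exists a point $q\in V\cap\Sigma$. What we have just shown applies to the points $q_n'$ for large $n$. By lemma~\ref{fold}\,$(2)$, any convergent subsequence of unit vectors in the lines $E_{q_n'}$ has limit zero. This is absurd.
\end{proof}

\section{Entire curves through almost every point}
It remains to prove part $(3)$ of theorem~\ref{thm}. The main theorem does not depend on it.

\begin{proposition}\label{ae}
There is a plurisubharmonic function $\psi\not\equiv-\infty$ on $U$ such that $\rho_0^{-1}(p)$ lies on an entire curve in $\tilde X$ whenever $p\notin Z$ and $\psi(p)>-\infty$.
\end{proposition}
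\begin{proof}
Define holomorphic maps $\hat u_k=(\hat a_k,\hat b_k)$ on $U$ by $\hat u_0=u$ and
\[
\hat u_{k+1}=(\hat P-i\hat Q,\ \hat Q-i\hat P),\quad\hat P=\hat a_k^2+v_k\hat b_k^2,\quad\hat Q=(1+a_k)\hat b_k^2 .
\]
Then $x_k=\hat a_k/\hat b_k$ on $U\setminus Z$. As in \eqref{size} we have $\frac12|\hat u_k|^2\le|\hat u_{k+1}|\le2|\hat u_k|^2$. So $|\hat u_k|<1$, and $\log|\hat u_k|=O(2^k)$ at each point where $u\ne0$. Put
\[
\psi=\sum_{k\ge0}(2/5)^k\log|\hat a_k\hat b_k| .
\]
All terms are negative and plurisubharmonic. The sum is finite on $S$, since $x_k\in B_*\subset\C\setminus\{0\}$ there.

Let $p\notin Z$ with $\psi(p)>-\infty$. From now on $x_k,y_k,b_k,v_k,u_k$ denote the values at $p$. We have $\log|x_k|=O((5/2)^k)$. By \eqref{size} it follows that $\log|u_{k+1}|=3\log|u_k|+O((5/2)^k)$, so $\varphi(p)>-\infty$. Thus \eqref{rates} holds, and in addition
\[
|x_k|=\eps_k^{o(1)},\qquad|1+ix_{k+1}|=2/|1-iy_k|=\eps_k^{o(1)}.
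\]
For large $k$ define
\begin{align*}
\mathcal B_k&=\bigl\{(x,b):|x/x_k-1|<\eps_k^{1/10},\ |b/b_k-1|<\eps_k^{1/10}\bigr\},\\
V_k&=\bigl\{v:|v-v_k|<\eps_k^{1/5}\bigr\}.
\end{align*}
We regard $\mathcal B_k\times V_k$ as a subset of $U\setminus\{b=0\}$. If $(x,b)\in\mathcal B_k$, then $b$ lies in the disc concentric with $V_{k+1}$ of half the radius.

Let $(g,h):V_{k+1}\to\mathcal B_{k+1}$ be holomorphic. The map $F$ sends a point $(x,b,v)\in\mathcal B_k\times V_k$ into its graph if and only if
\[
x^2=(1+xb)M^{-1}(g(b))-v,\qquad b^3=\frac{h(b)(1+ig(b))}{2(1+xb)} .
\]
Note that $(M^{-1})'(x)=2/(1+ix)^2$ and $\eps_{k+1}^{1/10}=\eps_k^{3/10}$. Hence, uniformly on $\mathcal B_k\times V_k$, the right sides are $x_k^2(1+O(\eps_k^{1/6}))$ and $b_k^3(1+O(\eps_k^{1/6}))$. Taking the roots near $x_k$ and $b_k$, we obtain for each $v$ a holomorphic self-map of $\mathcal B_k$. Its image lies in a concentric bidisc which is smaller by a factor $O(\eps_k^{1/15})$. For large $k$ it is therefore a contraction, and its fixed point depends holomorphically on $v$. So graphs over $V_{k+1}$ pull back to graphs over $V_k$. Graphs through $F^{k+1}(p)$ pull back to graphs through $F^k(p)$.

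Start with the constant graph through $F^l(p)$ and let $l\to\infty$. Montel's theorem and a diagonal argument give graphs $\Gamma_k$ over $V_k$, for all large $k$, with $F^k(p)\in\Gamma_k$ and $F(\Gamma_k)\subset\Gamma_{k+1}$. Identify each $\Gamma_k$ with $\Delta_1$ by rescaling $V_k$. Then $F$ induces injective maps $\Delta_1\to\Delta_{1/2}$ fixing $0$. The direct limit is a simply connected non-compact Riemann surface. By the Schwarz lemma its Kobayashi--Royden pseudometric vanishes at the base point, so it is isomorphic to $\C$. The maps $\rho_k^{-1}|_{\Gamma_k}$ fit together to an entire curve through $\rho_0^{-1}(p)$.
\end{proof}

\section{Brody curves, entire curves and large discs}
For a point $x$ of a compact complex manifold, consider three conditions: $x$ lies on an entire curve with bounded derivative; $x$ lies on an entire curve; the holomorphic maps from the unit disc which send $0$ to $x$ do not form a normal family. Each condition implies the next. By \cite{W2} the first two are not equivalent. By the main theorem the last two are not equivalent either.

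Theorem~\ref{thm}\,$(1)$ shows that the conjecture cannot be repaired by a stronger hypothesis on finitely many jets. At a generic point of $X$ every finite jet is realized by arbitrarily large discs, and still no non-constant germ extends to $\C$. Parts $(2)$ and $(3)$ show that the union of all entire curves in a compact manifold can be dense without being closed, or even a $G_\delta$-set.

In a recent preprint, Qin and Tian (\cite{QT}) prove that a compact complex manifold without entire curves is projective. It would not suffice to exclude entire curves through a Baire generic point. Indeed $W$ is simply connected, so $\pi_1(X)=\Z$, and $X$ is not even bimeromorphic to a K\"ahler manifold.

Two weaker forms of the conjecture are not affected by our example. One is its restriction to K\"ahler or projective manifolds. The other, also raised in \cite{W1}, asks only for entire curves which come close to $x$. In our threefold the entire curves are dense, and we do not know whether $k_X$ can degenerate outside the closure of their union.

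\end{document}
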